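# A symmetric hyperbolic formulation of the Einstein–Euler equations in the moving puncture gauge, with provably convergent high-order discontinuous Galerkin schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a monolithic first-order formulation of the Einstein–Euler equations with unmodified 1+log slicing and Gamma-driver shift. It is symmetric hyperbolic at every state with positive lapse, nondegenerate spatial metric and admissible fluid variables, and its symmetrizer is explicit. This includes the surface $\psi^4=2\alpha$, which is present in every puncture evolution and on which BSSNOK loses strong hyperbolicity. The system has 39 unknowns, compared with 63 for the first-order BSSNOK system of Dumbser, Zanotti and Peshkov. We show that the latter, with the parameters of their black hole simulations, is not strongly hyperbolic at any state. The new system propagates its constraints, and for $\alpha\le2$ their violations travel no faster than light. Finally, we prove that path-conservative Runge–Kutta discontinuous Galerkin (DG) schemes of degree $N\ge3$ converge to its smooth solutions with error $O(h^{N+1/2}+\Delta t^r)$, where $r\ge3$ is the order in time. The estimate holds for the nonlinear equations in three dimensions, on meshes with hanging nodes.

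## I. INTRODUCTION

Many binary black hole simulations use the moving puncture gauge [3], which combines 1+log slicing with the Gamma-driver shift. Dumbser, Zanotti and Peshkov [1] evolved a binary merger in this gauge with a high-order DG scheme. They used the first-order BSSNOK system (FO-BSSNOK) of [2], which lets one numerical method treat both matter and spacetime. Their approach relies on strong hyperbolicity. However, the supporting eigenvectors were given for a frozen shift, and the convergence of the scheme was examined only numerically.

The usual stability theory of DG schemes requires more, namely a symmetrizer that does not depend on the direction of propagation. The generalized harmonic system has one [4], and it underlies the DG computations of [5,6]. For the moving puncture gauge the known results are weaker.

- BSSNOK and its first-order reduction by Brown et al. are strongly hyperbolic only away from the surface where the lapse speed equals the longitudinal shift speed [7–9]. Yao [10] recently proved strong hyperbolicity of CCZ4 in this gauge, again away from degeneracies.
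- Cao and Hilditch [11] showed that Z4 in this gauge has no symmetrizer constructed from the metric.
- Symmetric hyperbolicity has been obtained by prescribing the shift [7] or by changing the gauge conditions [12,13].

The convergence proofs for DG schemes in general relativity that we know of assume spherical symmetry, see e.g. [14].

In this work we remove these restrictions without changing the gauge. The main idea is not to differentiate the shift. The Gamma-driver and the evolution equation of an orthonormal spatial triad already form a symmetric hyperbolic system, similar to that of elasticity. All other fields can be written as triad components. These are scalars under spatial coordinate changes, so their equations contain no derivatives of the shift or of the triad. The principal part is then block diagonal, and coincidences between the speeds of different blocks are harmless. To our knowledge, this gives the first formulation with the unmodified gauge that is strongly hyperbolic at all states, and the first that is symmetric hyperbolic.

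Several ingredients come from earlier work. The rotation coefficients as unknowns, their curl equations and the triad equation go back to Estabrook, Robinson and Wahlquist [15] and to Buchman and Bardeen [16], who kept lapse and shift fixed. Fournodavlos and Smulevici [17] used a related system in geodesic gauge. Adding multiples of the constraints to obtain a symmetrizer is a standard device, see e.g. [7]. Our error analysis follows the energy method of Zhang and Shu [18] and uses Runge–Kutta estimates from [19].

Section II presents the formulation, its symmetrizer and the propagation of its constraints. Section III describes the DG scheme and proves its convergence. Section IV gives our conclusions and the limits of the results. The paper is analytical and reports no simulations.

We set $c=G=1$. The letters $i,j,k,l,m$ denote coordinate indices and $a,b,c,d,r,s$ denote triad indices, and repeated indices are summed. Space is the three-torus. The sign $\simeq$ means equality of principal parts.

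## II. THE SYMMETRIC HYPERBOLIC MONOLITHIC FORMULATION

### A. The gauge and the FO-BSSNOK system

Let $\alpha$, $\beta^i$, $\gamma_{ij}$ and $K$ be the lapse, the shift, the spatial metric and the mean curvature. Put $\psi^4=\gamma^{1/3}$, with $\gamma=\det\gamma_{ij}$, and $\tilde\Gamma^i=-\partial_j(\psi^4\gamma^{ij})$. We write
$$\partial_0=\partial_t-\beta^k\partial_k,\qquad \partial_\sigma=\partial_t-\sigma\beta^k\partial_k,\qquad \sigma\in\{0,1\}.$$
The gauge conditions are
$$\partial_0\alpha=-\alpha^2f(\alpha)K,\qquad \partial_\sigma\beta^i=\tfrac34 b^i,\qquad \partial_\sigma b^i=\partial_\sigma\tilde\Gamma^i-\eta b^i. \tag{1}$$
Here $\eta$ is a constant and $f>0$ is any smooth function. The choice $f=2/\alpha$ gives 1+log slicing. These are the conditions of [1] with $K_0=0$, where $f$ and $\sigma$ are called $g$ and $b$. In terms of $w^i=\frac34(b^i-\tilde\Gamma^i)+\eta\beta^i$, the shift conditions are equivalent to
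$$\partial_\sigma\beta^i=\tfrac34\tilde\Gamma^i-\eta\beta^i+w^i,\qquad \partial_\sigma w^i=0. \tag{2}$$

FO-BSSNOK introduces the gradients $A_k=\partial_k\ln\alpha$, $B_k{}^i=\partial_k\beta^i$, $D_{kij}=\frac12\partial_k\tilde\gamma_{ij}$ and $P_k=\partial_k\ln\psi$ as unknowns. It contains a parameter $\mu$, whose importance for hyperbolicity is noted in [2]. All puncture simulations in [1] use $\mu=0$.

**Proposition 1.** *With the Gamma-driver active, the principal symbol of FO-BSSNOK fails to be diagonalizable in some direction*

*(i) at every state, if $\mu=0$;*

*(ii) at every state with $\alpha^2f=\psi^4$, for every $\mu$.*

*Proof.* The system of [1] contains
$$\partial_\sigma B_k{}^i\simeq\tfrac34\partial_kb^i-\mu\alpha^2\gamma^{ij}\gamma^{ml}(\partial_kD_{ljm}-\partial_lD_{kjm}),$$
$$\partial_0D_{kij}\simeq\tfrac12\tilde\gamma_{mi}\partial_{(k}B_{j)}{}^m+\tfrac12\tilde\gamma_{mj}\partial_{(k}B_{i)}{}^m-\alpha\partial_k\tilde A_{ij}+\tilde\gamma_{ij}(\cdots).$$
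Choose linear coordinates with $\tilde\gamma_{ij}=\delta_{ij}$ and $\beta^1=0$ at the given state, and consider perturbations depending only on $t$ and $x^1$.

(i) For $\mu=0$ we obtain $\partial_tB_2{}^3\simeq0$ and $\partial_tD_{213}\simeq\frac14\partial_1B_2{}^3$. This is a Jordan chain.

(ii) Consider perturbations that leave $\alpha,\beta^i,\psi,\tilde\gamma_{ij},K_0$ unchanged, and in which the gradient variables have only $k=1$ components. They form an invariant subspace of the symbol, on which the $\mu$ term vanishes. There the equations of [1] give
$$\partial_tA_1\simeq-\alpha f\partial_1K,\quad \partial_tK\simeq-\alpha\psi^{-4}\partial_1A_1,\quad \partial_tB_1{}^1\simeq\tfrac34\partial_1b^1,\quad \partial_tb^1\simeq\tfrac43\partial_1(B_1{}^1-\alpha K).$$
The square of the symbol therefore acts on $(K,B_1{}^1)$ as $\begin{pmatrix}\alpha^2f\psi^{-4}&0\\-\alpha&1\end{pmatrix}$. This matrix is not diagonalizable when $\alpha^2f=\psi^4$. ∎

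Part (ii) is the degeneracy known from [7,9]. For 1+log slicing it cannot be avoided, because $\psi^4-2\alpha$ tends to $-1$ at infinity and to $+\infty$ at a puncture. For the data $\psi=1+M/(2r)$, $\alpha=\psi^{-2}$ of [1], it lies at $r\approx4.1M$, well outside the horizon.

### B. The triad system

Our unknowns are
$$\boldsymbol u=\big(e_a^i,\beta^i,w^i,\alpha;\ A_{ab},K,n_{ab},q_a,a_a;\ D,S_a,E\big).$$
The matrix $n_{ab}$ is symmetric, and $A_{ab}$ is symmetric and trace-free. There are thus $16+18+5=39$ components. The triad $e_a=e_a^i\partial_i$ defines $\gamma^{ij}=e_a^ie_a^j$ and $\psi^4=(\det e)^{-2/3}$. We set
$$K_{ab}=A_{ab}+\tfrac13K\delta_{ab},\qquad Q_{ab}=n_{ab}+\tfrac12\epsilon_{abc}q_c,\qquad \omega_{abc}=\epsilon_{bcd}Q_{ad},$$
$$\mathcal D_aV_b=e_aV_b-\omega_{abc}V_c,$$
where $\mathcal D_a$ acts in this way on each index of a tensor. When the constraints hold, $\omega_{abc}$ are the rotation coefficients of the triad, $q_a=\operatorname{div}e_a$ and $a_a=e_a\ln\alpha$. We also define
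$$\mathcal G_{ab}=\epsilon_{acd}\,e_cQ_{db}+\tfrac12\epsilon_{acd}\epsilon_{brs}Q_{cr}Q_{ds}-Q_{cc}Q_{ab}+Q_{ca}Q_{cb}, \tag{3}$$
$$\mathcal H=-2\mathcal G_{aa}+K^2-K_{ab}K_{ab}-16\pi E,\qquad \mathcal M_a=\mathcal D_bK_{ab}-e_aK-8\pi S_a.$$

The fluid is an ideal gas with adiabatic index in $(1,2]$, specific enthalpy $\mathsf h$ and Lorentz factor $W$:
$$D=\rho W,\quad S_a=\rho\mathsf hW^2v_a,\quad E=\rho\mathsf hW^2-p,\quad S_{ab}=S_av_b+p\delta_{ab}.$$
The states with $\rho,p>0$ and $v_av_a<1$ correspond smoothly and bijectively to those with $D>0$ and $E>\sqrt{D^2+S_aS_a}$ [20]. Let $\mathcal O$ be the open set of states satisfying these inequalities together with $\alpha>0$ and $\det e>0$. In vacuum the fluid variables are omitted.

The evolution equations are
$$\partial_0e_a^i+e_a^j\partial_j\beta^i=\alpha K_{ab}e_b^i, \tag{4}$$
$$\partial_\sigma\beta^i+\tfrac34\psi^4\Big(e_a^j\partial_je_a^i+\tfrac13e_a^i\partial_je_a^j\Big)=-\tfrac12\psi^4q_ae_a^i-\eta\beta^i+w^i, \tag{5}$$
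$$\partial_\sigma w^i=0,\qquad \partial_0\alpha=-\alpha^2fK, \tag{6}$$
$$\partial_0a_a=\alpha\big[-f\,e_aK-(\alpha f)'Ka_a+K_{ab}a_b\big], \tag{7}$$
$$\partial_0A_{ab}=\alpha\big[\mathcal G_{ab}-\mathcal D_aa_b-a_aa_b-8\pi S_{ab}\big]^{\rm STF}+\alpha KA_{ab}, \tag{8}$$
$$\partial_0K=\alpha\Big[-\mathcal D_aa_a-a_aa_a+K_{ab}K_{ab}+4\pi(E+S_{aa})+\tfrac14\big(1-\tfrac1f\big)\mathcal H\Big], \tag{9}$$
$$\partial_0Q_{ab}=\alpha\big[K_{ac}Q_{cb}-\epsilon_{bcd}(\mathcal D_c+a_c)K_{da}-2\epsilon_{abc}\mathcal M_c\big], \tag{10}$$
$$\partial_0D+\alpha(\mathcal D_a+a_a)(Dv_a)=\alpha KD, \tag{11}$$
$$\partial_0S_a+\alpha(\mathcal D_b+a_b)S_{ab}=\alpha(KS_a+K_{ab}S_b-Ea_a), \tag{12}$$
$$\partial_0E+\alpha(\mathcal D_a+2a_a)S_a=\alpha(KE+K_{ab}S_{ab}). \tag{13}$$
Here STF denotes the symmetric trace-free part, and the prime is $d/d\alpha$. The system has the form
$$\partial_t\boldsymbol u=L(\boldsymbol u):=-\boldsymbol A^i(\boldsymbol u)\partial_i\boldsymbol u+\boldsymbol S(\boldsymbol u), \tag{14}$$
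with coefficients that are smooth on $\mathcal O$. Three comments are in order.

- The multiples of $\mathcal H$ and $\mathcal M_a$ in (9) and (10) are chosen to give both a symmetrizer and causal constraint propagation.
- Equation (5) contains the independent unknown $q_a$ in place of $\operatorname{div}e_a$. This makes the pair (4)–(5) symmetric.
- Equations (11)–(13) are the usual 3+1 balance laws [23] in triad components. They agree with the conservative form when the constraints hold.

### C. Symmetric hyperbolicity

**Theorem 1.** *For every smooth $f>0$, every $\eta$ and $\sigma\in\{0,1\}$, there is a smooth, symmetric, positive definite matrix $\boldsymbol H(\boldsymbol u)$ on all of $\mathcal O$ such that the three matrices $\boldsymbol H\boldsymbol A^i$ are symmetric.*

*Proof.* Fix a state and a covector $\xi_i$, and put $\xi_a=e_a^i\xi_i$. By inspection, the symbol $\boldsymbol A^i\xi_i$ is block diagonal with respect to the groups
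$$(w,\alpha),\qquad (e,\beta),\qquad (A,K,n,q,a),\qquad (D,S,E).$$
The first block is diagonal. We give a quadratic form for each of the others. The advection terms are scalar on each field, and the forms couple only fields with the same advection speed, so these terms can be ignored.

*The block $(e,\beta)$.* Write perturbations as $\delta e_a^i=\hat e_{ab}e_b^i$ and $\delta\beta^i=\hat\beta_be_b^i$. The symbol maps $(\hat e_{ab},\hat\beta_b)$ to
$$\Big(\xi_a\hat\beta_b,\ \tfrac34\psi^4\,\xi_a\big(\hat e_{ab}+\tfrac13\hat e_{ba}\big)\Big).$$
Take the form
$$\hat e_{ab}\hat e_{ab}+\tfrac13\hat e_{ab}\hat e_{ba}+\tfrac43\psi^{-4}\hat\beta_a\hat\beta_a. \tag{15}$$
It is positive definite, since it weights the symmetric and antisymmetric parts of $\hat e$ by $4/3$ and $2/3$. Pairing the symbol with a second, primed perturbation gives
$$\big(\hat e'_{ab}+\tfrac13\hat e'_{ba}\big)\xi_a\hat\beta_b+\big(\hat e_{ab}+\tfrac13\hat e_{ba}\big)\xi_a\hat\beta'_b,$$
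which is symmetric.

*The block $(A,K,n,q,a)$.* From (3),
$$\mathcal G_{ab}\simeq\epsilon_{acd}e_cn_{db}+\tfrac12\delta_{ab}e_cq_c-\tfrac12e_bq_a,\qquad \mathcal H\simeq-2e_aq_a. \tag{16}$$
The antisymmetric part of (10) gives $\partial_0q_a\simeq\alpha(-3e_bA_{ab}+2e_aK)$. With $c_a=a_a+\frac12q_a$ in place of $q_a$, the block becomes
$$\begin{aligned}
\alpha^{-1}\partial_0A_{ab}&\simeq[\epsilon_{acd}e_cn_{db}-e_ac_b]^{\rm STF},&\qquad \alpha^{-1}\partial_0n_{ab}&\simeq-[\epsilon_{acd}e_cA_{db}]^{\rm STF},\\
\alpha^{-1}\partial_0K&\simeq-\big(1-\tfrac1f\big)e_ac_a-\tfrac1f e_aa_a,& \alpha^{-1}\partial_0c_a&\simeq-\tfrac32e_bA_{ab}-(f-1)e_aK,\\
\alpha^{-1}\partial_0a_a&\simeq-f\,e_aK.
\end{aligned}\tag{17}$$
Denoting perturbations by the same letters, take the positive definite form
$$A_{ab}A_{ab}+n_{ab}n_{ab}+\tfrac23\Big(c_ac_a+fK^2+\tfrac1fa_aa_a\Big). \tag{18}$$
The pairing of the symbol with a primed perturbation is $\alpha[\mathfrak b(\boldsymbol u',\boldsymbol u)+\mathfrak b(\boldsymbol u,\boldsymbol u')]$, where
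$$\mathfrak b(\boldsymbol u',\boldsymbol u)=n'_{ab}\epsilon_{acd}\xi_cA_{db}+c'_a\xi_bA_{ab}+\tfrac23K'\xi_a\big[(f-1)c_a+a_a\big].$$
This is symmetric as well.

*The fluid block.* For $U=(D,S_a,E)$ the symbol is $\alpha\xi_a\,\partial F_a/\partial U$, where $F_a(U)$ are the fluxes of special relativistic hydrodynamics. That system has a strictly convex entropy on the admissible set, namely $-D$ times the specific entropy. Its Hessian symmetrizes all three flux Jacobians [21].

The direct sum of these forms is $\boldsymbol H$. It does not depend on $\xi$. ∎

By Kato's theorem [22], the Cauchy problem for (14) is locally well posed for data in $H^s$, $s>5/2$, with values in $\mathcal O$. Smooth data give smooth solutions.

The characteristic speeds follow from the same formulas. Let $|\xi|^2=\xi_a\xi_a$.

- In (17), take $\xi_a=(1,0,0)$ and square the symbol. The result is the identity on $A_{12}$, $A_{13}$, $A_{23}$ and $A_{22}-A_{33}$. On $(A_{11},K)$ it has trace $f+1/f$ and determinant 1. The speeds are therefore $-\beta^i\xi_i+\alpha|\xi|\{0,\pm1,\pm f^{1/2},\pm f^{-1/2}\}$.
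- For $\sigma=1$ the block $(e,\beta)$ has the speeds $-\beta^i\xi_i+\psi^2|\xi|\{0,\pm\frac{\sqrt3}2,\pm1\}$.

The lapse and shift speeds still coincide when $\alpha^2f=\psi^4$, but they now belong to different blocks. This does not contradict [7,11]. The norms used there control $\partial\beta$ and $\partial\gamma$ together with $K$, while ours controls $\beta$ and $e$ themselves.

### D. Propagation of the constraints

A smooth solution of (14) defines a spacetime metric through $\alpha$, $\beta^i$ and $\gamma_{ij}$. Let $\nabla$ and $G_{ab}$ be the Levi-Civita connection and the Einstein tensor of $\gamma_{ij}$. Define $\mathring\omega_{abc}=\gamma(\nabla_{e_a}e_b,e_c)$, and obtain $\mathring Q$, $\mathring n$, $\mathring q$ from it as in Sect. II B. In particular $\mathring q_a=\operatorname{div}e_a$.

**Lemma 1.** *If (4) holds, then $K_{ab}$ is the extrinsic curvature, and $[\partial_0,e_a]=\alpha K_{ab}e_b$ on scalars. Moreover, $G_{ab}$ is given by (3) with $\mathring Q$ in place of $Q$, and*
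$$\partial_0\mathring Q_{ab}=\alpha K_{ac}\mathring Q_{cb}-\epsilon_{bcd}\nabla_c(\alpha K_{da}), \tag{19}$$
$$\tilde\Gamma^i=-\psi^4\Big(e_a^j\partial_je_a^i+\tfrac13e_a^i\partial_je_a^j+\tfrac23\mathring q_ae_a^i\Big). \tag{20}$$

*Proof.* Equation (4) says that $(\partial_t-\mathcal L_\beta)e_a=k_{ab}e_b$, with $k_{ab}=\alpha K_{ab}$. This gives the commutator and $(\partial_t-\mathcal L_\beta)\gamma_{ij}=-2k_{ij}$.

For $R_{abcd}=\gamma(R(e_a,e_b)e_c,e_d)$, Cartan's structure equation reads
$$\tfrac12\epsilon_{scd}R_{abcd}=e_a\mathring Q_{bs}-e_b\mathring Q_{as}+\epsilon_{scd}\mathring Q_{ac}\mathring Q_{bd}-(\mathring\omega_{abc}-\mathring\omega_{bac})\mathring Q_{cs}.$$
Contract with $\frac12\epsilon_{rab}$. The identities $G_{rs}=\frac14\epsilon_{rab}\epsilon_{scd}R_{abcd}$ and $\epsilon_{rab}\mathring\omega_{abc}=\delta_{rc}\mathring Q_{dd}-\mathring Q_{cr}$ then give (3).

Along $\partial_t-\mathcal L_\beta$, the connection changes by the tensor $-\nabla_ak_{bc}-\nabla_bk_{ac}+\nabla_ck_{ab}$. The changes of the triad and the metric contribute $k_{ad}\mathring\omega_{dbc}+\nabla_ak_{bc}$ to $\partial_0\mathring\omega_{abc}$. Hence
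$$\partial_0\mathring\omega_{abc}=k_{ad}\mathring\omega_{dbc}-\nabla_bk_{ac}+\nabla_ck_{ab},$$
which is (19).

Finally, expand $\tilde\Gamma^i=-\partial_j(\gamma^{1/3}e_a^ie_a^j)$ and use $e_a\ln\sqrt\gamma=\mathring q_a-\partial_je_a^j$. This gives (20). ∎

The constraints are the vanishing of
$$Y_a=a_a-e_a\ln\alpha,\qquad C_{ab}=n_{ab}-\mathring n_{ab},\qquad Z_a=q_a-\mathring q_a,$$
$$H=-2G_{aa}+K^2-K_{ab}K_{ab}-16\pi E,\qquad M_a=\nabla_bK_{ab}-e_aK-8\pi S_a.$$

**Theorem 2.** *Let $\boldsymbol u$ be a smooth solution of (14) for $0\le t\le T$.*

*(a) If the constraints hold at $t=0$, they hold for all $t$. Then $\boldsymbol u$ defines a solution of the Einstein–Euler equations in the gauge (1).*

*(b) If $f\ge1$ along the solution and the constraints hold on an open subset of the initial slice, the same conclusions hold in the future domain of dependence of that subset.*

*Conversely, every smooth solution of the Einstein–Euler equations in the gauge (1), with admissible fluid or in vacuum, arises in this way.*

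*Proof. Step 1: $Y$ and $C$.* Equations (6), (7) and the commutator give
$$\partial_0Y_a=\alpha\big[K_{ab}Y_b-(\alpha f)'KY_a\big].$$
So $Y$ remains zero along the normal curves, which are timelike.

With $Y=0$, subtract (19) from (10) and expand $\mathcal D-\nabla$. For $\Delta=Q-\mathring Q$ the result is
$$\partial_0\Delta_{ab}=\alpha\big[\Delta_{cc}K_{ab}+\epsilon_{bcd}\epsilon_{ars}\Delta_{cs}K_{dr}-2\epsilon_{abc}\mathcal M_c\big]. \tag{21}$$
The antisymmetric part $\frac12\epsilon_{abc}Z_c$ of $\Delta$ contributes $\frac12\epsilon_{abc}K_{cd}Z_d$ to the first two terms in the bracket. This contribution is antisymmetric. The symmetric part of (21) is therefore a linear homogeneous transport equation for $C$ alone, and $C$ remains zero.

From now on $Y=C=0$. We write $O(Z)$ for terms linear in the undifferentiated $Z_a$, with smooth coefficients that may depend on the solution. We write $O(*)$ for such terms in $Z$, $\nabla Z$, $H$ and $M$. Since $\mathcal M_a=M_a+O(Z)$, equation (21) gives
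$$\partial_0Z_a=-4\alpha M_a+O(Z). \tag{22}$$

*Step 2: the Bianchi identity.* Decompose $\nabla Z$ into
$$\Sigma_{ab}=[\nabla_aZ_b]^{\rm STF},\qquad \Omega=\operatorname{curl}Z,\qquad \vartheta=\nabla_aZ_a.$$
In our triad the ADM evolution equation [23] reads
$$\partial_0K_{ab}=-\nabla_a\nabla_b\alpha+\alpha\big[R_{ab}+KK_{ab}-8\pi S_{ab}+4\pi(S_{cc}-E)\delta_{ab}\big].$$
Let $\alpha X_{ab}$ be its left side minus its right side. By (8), (9), (16) and Lemma 1,
$$X^{\rm STF}_{ab}=-\tfrac12\Sigma_{ab}+O(Z),\qquad X_{aa}=\tfrac14\big(1-\tfrac1f\big)(H-2\vartheta)-H+O(Z).$$

Consider the spacetime tensor $\mathcal W_{\mu\nu}={}^{(4)}G_{\mu\nu}-8\pi T_{\mu\nu}$. Its energy density is $H/2$ and its momentum density is $M_a$. The spatial part of its trace reverse is $-X_{ab}$. Its spatial stress is therefore
$$\mathcal W_{ab}=-X_{ab}+\delta_{ab}\big(\tfrac12H+X_{cc}\big)=\tfrac12\Sigma_{ab}-\delta_{ab}\Big[\frac H{6f}+\tfrac13\big(1-\tfrac1f\big)\vartheta\Big]+O(Z). \tag{23}$$
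Equations (12) and (13) say that the divergence of $T_{\mu\nu}$ is $O(Z)$. By the contracted Bianchi identity, so is that of $\mathcal W_{\mu\nu}$. Its 3+1 projections have the form of (12) and (13), so
$$\partial_0H=-2\alpha\nabla_aM_a+O(*),\qquad \partial_0M_a=-\alpha\nabla_b\mathcal W_{ab}+O(*). \tag{24}$$

*Step 3: a symmetric system for the constraints.* Commuting derivatives gives
$$\nabla_b\Sigma_{ab}=-\tfrac12(\operatorname{curl}\Omega)_a+\tfrac23\nabla_a\vartheta+O(Z). \tag{25}$$
Set
$$\kappa=\frac1{2(1+f)},\qquad \chi=\frac1f-\frac{4\kappa}3>0,\qquad J=H-\tfrac12\vartheta,\qquad \Phi=\frac\chi4\vartheta-\frac J{6f}.$$
The fields $(Z,\Sigma,\Omega,\Phi,J,M)$ are an invertible linear transformation of $(Z,\nabla Z,H,M)$. Insert (23) in (24), and apply (25) to the fraction $1-\kappa$ of the term $\nabla_b\Sigma_{ab}$. Together with the derivatives of (22), this gives, up to $O(*)$,
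$$\begin{aligned}
\partial_0M_a&=-\alpha\Big[\tfrac\kappa2\nabla_b\Sigma_{ab}-\tfrac{1-\kappa}4(\operatorname{curl}\Omega)_a+\nabla_a\Phi\Big],\\
\partial_0\Sigma_{ab}&=-4\alpha[\nabla_aM_b]^{\rm STF},\qquad \partial_0\Omega=-4\alpha\operatorname{curl}M,\\
\partial_0\Phi&=-\alpha\chi\nabla_aM_a,\qquad \partial_0J=0,\qquad \partial_0Z=0.
\end{aligned}\tag{26}$$
This linear homogeneous system is symmetric hyperbolic, with energy density
$$|M|^2+\tfrac\kappa8|\Sigma|^2+\tfrac{1-\kappa}{16}|\Omega|^2+\chi^{-1}\Phi^2+J^2+|Z|^2.$$
Relative to the normal observers, its nonzero squared speeds are $\kappa+(1-\kappa)=1$ for transverse $M$, and $\frac43\kappa+\chi=1/f$ for longitudinal $M$.

The energy estimate on the torus shows that the constraints vanish in case (a). If $f\ge1$, no speed exceeds that of light. The energy flux through every spacelike hypersurface then has the correct sign, and the local energy estimate gives the vanishing in case (b).

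*Step 4: equivalence.* Where the constraints vanish, $\mathcal W_{\mu\nu}=0$ by (23), and (11)–(13) are the Euler equations. By (20), equation (5) is the first equation of (2). So (1) holds with $b^i=\tilde\Gamma^i+\frac43(w^i-\eta\beta^i)$.

Conversely, given a solution in the gauge (1), choose an oriented orthonormal triad at $t=0$ and transport it by (4). It stays orthonormal. Define the other unknowns by their geometric meaning. Lemma 1 and the ADM and Euler equations then give (5)–(13). ∎

The new system thus produces the same spacetimes, in the same coordinates, as BSSNOK with the gauge (1). For 1+log slicing the condition $f\ge1$ means $\alpha\le2$.

## III. DISCONTINUOUS GALERKIN SCHEMES FOR THE TRIAD SYSTEM

### A. The scheme

We partition the torus into axis-parallel boxes $\Omega_i$ with edge lengths in $[c_0h,h]$, where $c_0>0$ is fixed. Hanging nodes are allowed, so static refinement with a fixed number of levels is included. Let $V_h$ be the space of piecewise tensor-product polynomials of degree $N$, and let $\Pi$ be the $L^2$ projection onto it. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm.

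As in [1], we use the segment path and the Rusanov viscosity. The operator $L_h$, with values in $V_h$, is defined by
$$(L_h(\boldsymbol u_h),\varphi)=\sum_i\int_{\Omega_i}\varphi\cdot L(\boldsymbol u_h)-\frac12\sum_i\int_{\partial\Omega_i}\varphi^-\cdot\big(\bar{\boldsymbol A}_\nu-s_{\max}\boldsymbol I\big)(\boldsymbol u_h^+-\boldsymbol u_h^-). \tag{27}$$
Here $\nu$ is the outward normal, and $-$ and $+$ denote the inner and outer traces. The matrix $\bar{\boldsymbol A}_\nu$ is the mean of $\boldsymbol A_\nu=\boldsymbol A^j\nu_j$ along the segment from $\boldsymbol u_h^-$ to $\boldsymbol u_h^+$. The number $s_{\max}$ is the larger of the spectral radii of $\boldsymbol A_\nu(\boldsymbol u_h^\pm)$. Integrals are evaluated exactly.

In time we use an explicit Runge–Kutta method of order $r$, written as
$$\boldsymbol u_h^{(j)}=\boldsymbol u_h^n+\Delta t\sum_{l<j}d_{jl}L_h(\boldsymbol u_h^{(l)}),$$
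with $\boldsymbol u_h^{n+1}$ counted as the last stage. We require its stability polynomial $P$ to have the following property.

**(RK)** *There are $m\ge1$ and $\lambda>0$ such that $\|P(\mathcal Z)^m\|\le1$ for every operator $\mathcal Z$ on a finite-dimensional Euclidean space with $\|\mathcal Z\|\le\lambda$ and $\langle\mathcal Zx,x\rangle\le0$ for all $x$.*

This holds with $m=1$ if $P$ is a Taylor polynomial of the exponential of degree $3,7,11,\dots$. It holds with $m=2$ for the classical fourth-order method. See [19] for both statements. Arbitrarily high orders are therefore available: $r$ Picard iterations of a collocation method with $r$ nodes have order $r$, and their $P$ is the Taylor polynomial of degree $r$.

### B. Convergence

**Theorem 3.** *Let $\boldsymbol u$ be a smooth solution of (14) for $0\le t\le T$, with values in $\mathcal O$. It need not satisfy the constraints. Assume $N\ge3$, $r\ge3$ and (RK), and take $\boldsymbol u_h^0=\Pi\boldsymbol u(0)$. There are $h_0,\lambda_0,C>0$ such that, for $h\le h_0$ and $\Delta t\le\lambda_0h$, the scheme is well defined and*
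$$\max_{t_n=n\Delta t\le T}\|\boldsymbol u_h^n-\boldsymbol u(t_n)\|\le C\big(h^{N+1/2}+\Delta t^r\big). \tag{28}$$

*Proof.* Constants are independent of $h$ and $\Delta t$, and $O(\cdot)$ refers to the $L^2$ norm. Let $\|\cdot\|_\partial$ be the $L^2$ norm over all element boundaries, and let $\nabla$ now denote the elementwise gradient. For $\zeta\in V_h$ and smooth $v$ we use the standard estimates
$$h\|\nabla\zeta\|+h^{1/2}\|\zeta\|_\partial+h^{3/2}\|\zeta\|_\infty\le C\|\zeta\|,\qquad h\|\nabla\zeta\|_\infty\le C\|\zeta\|_\infty,$$
$$\|\Pi v-v\|_\infty+h\|\nabla(\Pi v-v)\|_\infty\le Ch^{N+1}\|v\|_{C^{N+1}}.$$

*Step 1: linearization.* Let $v$ range over a bounded subset of $C^{N+1}$ with values in a compact subset of $\mathcal O$. Let $s(v)$ be the spectral radius of $\boldsymbol A_\nu(v)$. By Theorem 1 it is the norm of a symmetric matrix depending smoothly on $v$, so it is Lipschitz. The speeds in Sect. II C show that $s(v)\ge c>0$. For piecewise smooth $z$ and $\varphi$, put
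$$\mathcal B_v(z,\varphi)=-\sum_i\int_{\Omega_i}\varphi\cdot\boldsymbol A^j(v)\partial_jz-\frac12\sum_i\int_{\partial\Omega_i}\varphi^-\cdot\big(\boldsymbol A_\nu(v)-s(v)\boldsymbol I\big)(z^+-z^-).$$
Define $\mathcal J_vz\in V_h$ by $(\mathcal J_vz,\varphi)=\mathcal B_v(z,\varphi)$ for $\varphi\in V_h$, and put $\mathcal R_v=\mathcal J_v(\Pi v-v)$. The standard estimates give, with operator norms taken on $V_h$,
$$h\|\mathcal J_v\|+h^{-N}\|\mathcal R_v\|\le C,\qquad h\|\mathcal J_v-\mathcal J_{v'}\|+h^{-N}\|\mathcal R_v-\mathcal R_{v'}\|\le C\|v-v'\|_{C^{N+1}}. \tag{29}$$

We claim that if $\zeta\in V_h$ and $\|\zeta\|_\infty\le h$, then
$$L_h(\Pi v+\zeta)=\Pi L(v)+\mathcal J_v\zeta+\mathcal R_v+O(\|\zeta\|+h^{N+1}). \tag{30}$$
Put $z=\Pi v-v+\zeta$, so that $\|z\|_\infty\le Ch$ and $\|\nabla z\|_\infty\le C$. In the elements, $L(v+z)-L(v)+\boldsymbol A^j(v)\partial_jz$ is then bounded pointwise by $C|z|$. On the faces, the jump of $v+z$ is the jump of $z$, and the matrix in (27) differs from the one in $\mathcal B_v$ by at most $Ch$. The remainder, tested with $\varphi\in V_h$, is thus at most $C(\|z\|+h^{1/2}\|z\|_\partial)\|\varphi\|$. This proves (30).

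*Step 2: energy inequalities.* Take $v=\boldsymbol u(t)$ and $\boldsymbol H=\boldsymbol H(v)$, and define $\langle\varphi,\zeta\rangle_t=(\varphi,\boldsymbol H\zeta)$. Let $|\zeta|_F$ be the $L^2$ norm of the jumps $[\zeta]=\zeta^+-\zeta^-$ over all faces. We claim that, for $\zeta\in V_h$,
$$\langle\mathcal J_v\zeta,\zeta\rangle_t\le-c|\zeta|_F^2+C\|\zeta\|^2,\qquad |\langle\mathcal R_v,\zeta\rangle_t|\le Ch^{N+1/2}(|\zeta|_F+\|\zeta\|). \tag{31}$$

By definition, $\langle\mathcal J_vz,\zeta\rangle_t=\mathcal B_v(z,\Pi(\boldsymbol H\zeta))$. On each element $\boldsymbol H$ is within $Ch$ of a constant matrix, so
$$\|\Pi(\boldsymbol H\zeta)-\boldsymbol H\zeta\|+h^{1/2}\|\Pi(\boldsymbol H\zeta)-\boldsymbol H\zeta\|_\partial\le Ch\|\zeta\|.$$
Dropping $\Pi$ therefore costs at most $C\|\zeta\|^2$ for $z=\zeta$, and at most $Ch^{N+1}\|\zeta\|$ for $z=\Pi v-v$.

The matrices $\boldsymbol M^j=\boldsymbol H\boldsymbol A^j(v)$ are symmetric by Theorem 1. With $\{z\}$ the mean of the two traces, integration by parts gives
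$$\mathcal B_v(z,\boldsymbol H\zeta)=\sum_i\int_{\Omega_i}\partial_j(\boldsymbol M^j\zeta)\cdot z+\sum_{\rm faces}\int\Big([\zeta]\cdot\boldsymbol M_\nu\{z\}-\tfrac12s(v)\,[\zeta]\cdot\boldsymbol H[z]\Big).$$

For $z=\zeta$, the volume term equals $\frac12(\zeta,(\partial_j\boldsymbol M^j)\zeta)$ minus the first face term. This gives the first inequality of (31).

For $z=\Pi v-v$, we use that $z$ is orthogonal to $V_h$. Replacing $\boldsymbol M^j$ by a constant on each element makes the volume term vanish, so that term is at most $C(\|\zeta\|+h\|\nabla\zeta\|)\|z\|\le Ch^{N+1}\|\zeta\|$. The face terms are at most $Ch^{N+1/2}|\zeta|_F$. This gives the second inequality.

*Step 3: one time step.* Set $\varepsilon=h^{N+1/2}+\Delta t^r$ and $\zeta^n=\boldsymbol u_h^n-\Pi\boldsymbol u(t_n)$. Assume inductively that $\|\zeta^n\|\le\Lambda\varepsilon$, with $\Lambda$ to be fixed below.

Let $v^{(j)}$ be the stages of the same Runge–Kutta method applied to $L$ and started from $\boldsymbol u(t_n)$. They are smooth in $\Delta t$ and $x$, and within $C\Delta t$ of $\boldsymbol u(t_n)$ in $C^{N+1}$. By Taylor's theorem and the order conditions, the last stage is within $C\Delta t^{r+1}$ of $\boldsymbol u(t_{n+1})$.

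Put $\zeta^{(j)}=\boldsymbol u_h^{(j)}-\Pi v^{(j)}$. Induction over the stages, using (29) and (30), gives $\|\zeta^{(j)}\|\le C(\|\zeta^n\|+h^{N+1})$. The use of (30) is justified at each stage, because $\varepsilon\le Ch^3$ and hence
$$\|\zeta^{(j)}\|_\infty\le C(1+\Lambda)h^{3/2}\le h$$
for small $h$. This bound also keeps the traces, and the segments between them, in $\mathcal O$.

Fix a time $t_*$ with $|t_*-t_n|\le m\Delta t$, and let $\mathcal J$ and $\mathcal R$ correspond to $v=\boldsymbol u(t_*)$. By (29) and (30),
$$\zeta^{(j)}=\zeta^n+\Delta t\sum_{l<j}d_{jl}\big(\mathcal J\zeta^{(l)}+\mathcal R\big)+\Delta t\,O(\|\zeta^n\|+h^{N+1}).$$
We absorb the forcing $\mathcal R$ into a linear operator on $V_h\oplus\mathbb R$ by setting
$$\mathcal Z(\zeta,y)=\big(\mathcal J\zeta+y\,h^{-N-1/2}\mathcal R,\ 0\big),\qquad x^n=(\zeta^n,h^{N+1/2}).$$
Then $\|\mathcal Z\|\le C/h$, and
$$x^{n+1}=P(\Delta t\mathcal Z)x^n+\Delta t\,O(\|x^n\|+\varepsilon). \tag{32}$$

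*Step 4: accumulation of errors.* Give $V_h\oplus\mathbb R$ the norm $\|x\|_t^2=\langle\zeta,\zeta\rangle_t+y^2$. By (31) and Young's inequality,
$$\langle\mathcal Zx,x\rangle_{t_*}\le C_1\|x\|_{t_*}^2.$$
For small $\lambda_0$, property (RK) applies to $\Delta t(\mathcal Z-C_1)$. Hence $\|P(\Delta t\mathcal Z)^m\|_{t_*}\le1+C\Delta t$.

Apply (32) for $m$ consecutive steps with $t_*=t_n$. The norms at $t_n$ and $t_{n+m}$ differ by a factor of at most $1+C\Delta t$, so
$$\|x^{n+m}\|_{t_{n+m}}\le(1+C\Delta t)\|x^n\|_{t_n}+C\Delta t\,\varepsilon.$$
Since $x^0=(0,h^{N+1/2})$, Gronwall's inequality bounds $\|x^n\|$ by $C\varepsilon$ when $m$ divides $n$. Equation (32) extends the bound to the intermediate steps.

The resulting constant does not depend on $\Lambda$. We take $\Lambda$ equal to it and then choose $h_0$, which closes the induction. Adding the projection error gives (28). ∎

### C. Subcell limiting and black hole data

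Consider an *a posteriori* subcell limiter with a fixed tolerance $\delta_0>0$, as in [25]. It accepts a candidate solution that is physically admissible and whose values lie within $\delta_0$ of the range of the previous solution on the element and its neighbors.

By (28) and the inverse inequality, the pointwise error is $O(h^{3/2})$. The candidate is therefore admissible and differs from the previous values by $O(h)$. For small $h$ the limiter never acts, and **the estimate (28) also holds for the limited scheme.**

Theorem 3 allows data that violate the constraints. It therefore applies to vacuum black hole data that have been filled in smoothly inside the horizons [24] and made periodic far away, for as long as the solution stays smooth and in $\mathcal O$. With 1+log slicing and $\alpha\le2$, Theorem 2(b) shows that the limit solves the Einstein equations in the whole domain of dependence of the unmodified region.

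## IV. CONCLUSIONS

We have written the Einstein–Euler equations, in the gauge used by [1], as a single symmetric hyperbolic system. The comparison with FO-BSSNOK is as follows.

| | FO-BSSNOK [1,2] | Present system |
|---|---|---|
| Unknowns | 63 | 39 |
| Hyperbolicity with the Gamma-driver | Not strongly hyperbolic on $\psi^4=2\alpha$, nor anywhere if $\mu=0$ | Symmetric hyperbolic on all of $\mathcal O$ |
| Convergence of the DG scheme | Observed numerically | Proved, with error $O(h^{N+1/2}+\Delta t^r)$ |

The convergence theorem concerns smooth periodic solutions, static meshes, exact quadrature and Runge–Kutta time stepping. It does not cover the ADER predictor, local time stepping, shocks, stellar surfaces or the singular puncture points. The fluid equations are conservative only up to multiples of the constraints, which would need attention when shocks are computed. We have not implemented the scheme, and we make no claim about its cost or long-term behavior in binary simulations.
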